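# A complete classification of the structural extensions of FLₑ with decidable deducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatos and St. John proved that extensions of FLₑ by spineless simple equations have undecidable deducibility. We settle all remaining cases. We give an effective necessary and sufficient condition for a finite set of simple equations to define a variety of commutative residuated lattices with decidable word problem, and another for the finite embeddability property. Outside the spineless class we also classify decidability of theoremhood. In particular, FLₑ extended by $x\le 1\vee x^2$ is undecidable.

## 1. Known results and new results

Let CRL be the variety of commutative residuated lattices. The constant $0$ of FLₑ can be treated as a variable, so we omit it. A *simple equation* is an inequality

$$[D]:\qquad x_1\cdots x_\ell\le\bigvee_{d\in D}x^d,\qquad x^d=x_1^{d_1}\cdots x_\ell^{d_\ell},$$

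where $D\subseteq\mathbb N^\ell$ is finite and every variable occurs on the right. These equations correspond to structural rules. Every finite set of $\{\vee,\cdot,1\}$-equations is equivalent over CRL to a finite set of simple equations, unless it implies $x\le1$. In that case the finite embeddability property (FEP), and hence decidability, is known [GS, §5].

Throughout, $\Gamma$ is a finite set of simple equations and $\mathcal V_\Gamma=\mathsf{CRL}+\Gamma$. Deducibility and theoremhood in FLₑ$+\Gamma$ correspond to the quasiequational and equational theories of $\mathcal V_\Gamma$.

An *instance* of an equation is obtained by substituting monomials for its variables. Following [GS], an inequality is *spinal* if it has the form

$$x^f\le (1\vee{})\;x^{v_1}\vee\dots\vee x^{v_r}\qquad(r\ge1,\ \ f,v_j\in\mathbb N^r),$$

where the joinand $1$ is optional, $v_j(j)>0$, $v_j(i)=0$ for $i>j$, all entries of $f$ are positive, and $f\ne v_r$. A simple equation is *prespinal* if it has a spinal instance, and *spineless* otherwise.

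### Previous results

**Theorem GS** (Galatos and St. John [GS, Theorems 5.5 and 5.9]). *Suppose every equation in $\Gamma$ is spineless. Then every variety of residuated lattices containing $\mathcal V_\Gamma$ has an undecidable word problem. If, in addition, some equation in $\Gamma$ has an instance $x^n\le\bigvee_{p\in P}x^p$ with $0<n<\min P$, then the equational theory of $\mathcal V_\Gamma$ is undecidable.*

On the positive side, $\mathcal V_\Gamma$ has the FEP if it satisfies a *knotted* equation $x^n\le x^m$ with $n\neq m$ [vA, GJ]. Its equational theory is decidable if no joinand in $\Gamma$ repeats a variable [GJ]. Later work [GGRS] gives complexity bounds for knotted logics and lower bounds for further simple equations.

The general prespinal case was left open in [GS]. The equations $x^n\le1\vee x^m$, and especially $x\le1\vee x^2$, are singled out there in §9.1. I know of no later solution.

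### New results

Write $\mathbf 1=(1,\dots,1)$.

**Definition.** The equation $[D]$ is *lexicographic* if for all $\alpha,\beta\in\mathbb N^\ell$ there is $d\in D$ with

$$\alpha\cdot d>\alpha\cdot\mathbf 1,\qquad\text{or}\qquad \alpha\cdot d=\alpha\cdot\mathbf 1\ \text{ and }\ \beta\cdot d\le\beta\cdot\mathbf 1.\tag{L}$$

It is *affine* if $\mathbf 1$ lies in the rational affine hull of $D$.

The set $\Gamma$ is *tame* if it contains a prespinal equation and a non-lexicographic equation, possibly the same one. Otherwise it is *wild*.

If $\mathbf 1$ lies in the convex hull of $D$, then $[D]$ is lexicographic. The equation $xy\le1\vee x^3y^2$ shows that the converse fails.

Tameness is decidable. Being lexicographic is expressed by a Presburger sentence. So is being prespinal, since a spinal instance of $[D]$ has at most $|D|$ variables.

**Theorem A.** *The following are equivalent.*

1. *$\Gamma$ is tame.*
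2. *The universal theory of $\mathcal V_\Gamma$ is decidable.*
3. *Deducibility in* FLₑ$+\Gamma$ *is decidable.*
4. *Every finite presentation has decidable word problem in $\mathcal V_\Gamma$.*

*If $\Gamma$ is wild, then every variety of residuated lattices containing $\mathcal V_\Gamma$ has an undecidable word problem.*

**Theorem B.** *$\mathcal V_\Gamma$ has the FEP if and only if $\Gamma$ is tame and contains a non-affine equation.*

**Theorem C.**

(a) *If $\Gamma$ contains a prespinal equation, then the equational theory of $\mathcal V_\Gamma$ is decidable if and only if $\Gamma$ is tame.*

(b) *Let $P\subseteq\mathbb N$ be finite, with $|P|\ge2$, $n\notin P$ and $0<n<\max P$. Then $\mathsf{CRL}+(x^n\le\bigvee_{p\in P}x^p)$ has an undecidable equational theory.*

The inequality $x^n\le\bigvee_{p\in P}x^p$ is equivalent to its *linearization* $[D]$, where $D=\{d\in\mathbb N^n:\sum_i d_i\in P\}$. This is spineless whenever $P$ contains two positive integers [GS, Lemma 5.4]. For $0<n\notin P$ we obtain the following table, with new entries in bold.

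| Exponents | Theoremhood | Deducibility |
|---|---|---|
| $P=\{m\}$ | decidable | decidable, FEP |
| $P=\{0,m\}$, $0<m<n$ | **decidable** (known for $m=1$) | **decidable, no FEP** |
| $P=\{0,m\}$, $m>n$ | **undecidable** | **undecidable** |
| at least two positive, $n<\min P$ | undecidable | undecidable |
| at least two positive, $\min P<n<\max P$ | **undecidable** | undecidable |
| at least two positive, $n>\max P$ | not settled here | undecidable |

Here are three further consequences.

- FLₑ$+(xy\le x^2\vee y^2)$ has undecidable theoremhood.
- Each of $x\le1\vee x^2$ and $x\le x^2\vee x^3$ gives an undecidable logic, but together they give a decidable one.
- The equation $xy\le x\vee x^2y$ gives the FEP. It implies no knotted equation, because singletons of $\mathbb N$ are closed for it in the sense of §2.

Theorem GS supplies the spineless case of Theorem A, and all other cases are proved below. I do not classify theoremhood for arbitrary spineless $\Gamma$.

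**Sources of ideas.** The model construction is that of [BvA, GJ]. Zero tests by joins come from [LMSS], and exponential scales from [GS]. Section 3 uses a clock whose defect is preserved and then detected by rewinding; Monniaux [Mo] uses this device, with a parabola, for polyhedral invariants. Section 4 generalizes the theorem of Eilenberg and Schützenberger that slices are semilinear [ES], which is the case $xy\le1\vee x\vee y$. Related results in dimension one are in [HK]. Searching for Presburger-definable certificates follows the pattern of [Le].

## 2. Closed sets and models

Let $(M,+,0)$ be a commutative monoid. A set $A\subseteq M$ is *closed* if, for every $[D]\in\Gamma$ and all $c,u_1,\dots,u_\ell\in M$,

$$c+\sum_i d_iu_i\in A\ \text{ for all }d\in D\quad\Longrightarrow\quad c+\sum_i u_i\in A.$$

We call the points on the left *premises* and the point on the right the *conclusion*. Closedness is preserved by intersections, by Cartesian products, and by *shifts* $A-v=\{w\in M:w+v\in A\}$. The set $\{0\}\subseteq\mathbb N$ is closed, since every variable occurs on the right of $[D]$.

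Given a family $\mathcal A$ of closed sets, let $\gamma X$ be the intersection of all shifts of members of $\mathcal A$ that contain $X$. By the standard residuated frame construction [GJ], the sets $\gamma X$ form a commutative residuated lattice $\mathbf R(\mathcal A)$. Its meet is intersection, and

$$X\vee Y=\gamma(X\cup Y),\quad XY=\gamma(X+Y),\quad 1=\gamma\{0\},\quad X\to Y=\{w:w+X\subseteq Y\}.$$

Put $[w]=\gamma\{w\}$. Then $[w][w']=[w+w']$, and the definition of $\gamma$ gives

$$[w]\le\bigvee_j[w_j]\iff \forall A\in\mathcal A\ \forall v\in M\ \big((\forall j\ \ w_j+v\in A)\Rightarrow w+v\in A\big).\tag{1}$$

**Lemma 2.1.** *We have $\mathbf R(\mathcal A)\in\mathcal V_\Gamma$. Conversely, if $\mathbf R\in\mathcal V_\Gamma$, $b\in R$, and $\pi:M\to(R,\cdot,1)$ is a monoid homomorphism, then $\{w:\pi(w)\le b\}$ is closed.*

*Proof.* Let $[D]\in\Gamma$, $X_i\in\mathbf R(\mathcal A)$ and $Z=\bigvee_{d\in D}X^d$. Like every member of $\mathbf R(\mathcal A)$, the set $Z$ is closed. For $u_i\in X_i$ it contains every $\sum d_iu_i$, and hence $\sum u_i$. So $X_1\cdots X_\ell\subseteq Z$.

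For the converse, apply $[D]$ to the elements $\pi(u_i)$ and multiply by $\pi(c)$. ∎

We identify the elements of a finite set $\Sigma$ with the unit vectors of $\mathbb N^\Sigma$. The next lemma is a form of the state-admissibility lemma of [GS].

**Lemma 2.2.** *Let $\Gamma$ be wild, and let $A_q\subseteq M$ be closed for each $q\in\Sigma$. Then $\bigcup_q\{q\}\times A_q$ is closed in $\mathbb N^\Sigma\times M$.*

*Proof.* Suppose all premises $c+\sum d_iu_i$ lie in this set. Let $\alpha_0$ and $\alpha_i$ be the sums of the $\Sigma$-coordinates of $c$ and $u_i$, and put $\alpha=(\alpha_1,\dots,\alpha_\ell)$. Then $\alpha_0+\alpha\cdot d=1$ for all $d\in D$.

If $\alpha_0=1$, then $\alpha=0$. If $\alpha_0=0$, then $x^{\alpha\cdot\mathbf 1}\le x$ is an instance of $[D]$. Were $\alpha\cdot\mathbf 1\ge2$, the equation would be prespinal and not lexicographic, contrary to wildness. So $\alpha$ is a unit vector, say the $i$th, and $d_i=1$ for all $d\in D$.

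In both cases the premises and the conclusion have the same $\Sigma$-component $q$. Now use the closedness of $A_q$. ∎

## 3. Undecidability for wild sets

**Proposition 3.1.** *Let $\Gamma$ be wild. There is a finite set $\mathcal E$ of inequalities between joins of nonempty monomials with the following property. For every variety $\mathcal W\supseteq\mathcal V_\Gamma$ of residuated lattices, it is undecidable, given joins of monomials $s,t$, whether $\mathcal W\models\mathcal E\Rightarrow s\le t$.*

For spineless $\Gamma$ this is the form in which Theorem GS is proved in [GS, §§4, 7, 8]. There $\mathcal E$ consists of machine instructions and commutation relations.

So assume that every equation of $\Gamma$ is lexicographic. Let $\Delta\ge1$ bound all exponents in $\Gamma$, and fix an integer $K>\Delta$.

### The machine

Fix a deterministic machine $\mathcal M$ with two counters $a,b$ for which halting from $(q_0,n,0)$ is undecidable [Mi]. Each step changes $a+b$ by at most one.

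We define a nondeterministic machine $\mathcal N$ with six counters $t,y_0,y_1,a,b,s$. Its states are pairs $(q,i)$, where $i\in\{0,1\}$ and $q$ is a state of $\mathcal M$ or a new symbol $\mathsf{back}$. At the state $(q,i)$ put

$$Y=Ky_i+y_{1-i},\qquad S=a+b+s.$$

The transitions are as follows.

1. At any state $(q,i)$, exchange one unit of $y_i$ for $K$ units of $y_{1-i}$, or conversely.
2. At $(q,i)$, if $y_i=0$, perform a step $q\to q'$ of $\mathcal M$ on $a,b$. At the same time add $1$ to $t$, add $0$, $1$ or $2$ to $s$ so that $S$ grows by exactly $1$, and go to $(q',1-i)$.
3. Go from $(\mathsf{halt},i)$ to $(\mathsf{back},i)$.
4. At $(\mathsf{back},i)$, move one unit from $a$ or $b$ to $s$.
5. At $(\mathsf{back},i)$, if $y_{1-i}=0$, subtract $1$ from both $t$ and $s$, and go to $(\mathsf{back},1-i)$.

Transition 2 sends $(t,Y,S)$ to $(t+1,KY,S+1)$. Transition 5 sends it to $(t-1,Y/K,S-1)$. The others preserve it.

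For input $n$, define two configurations:

- the *source* has state $(q_0,0)$, with $y_1=1$, $a=n$ and all other counters zero;
- the *target* has state $(\mathsf{back},0)$, with $y_1=1$, $s=n$ and all other counters zero.

If $\mathcal M$ halts on $n$, then the target is reachable from the source. To see this, simulate $\mathcal M$, enter $\mathsf{back}$, and empty $a,b$ into $s$. Throughout, $Y=K^t$, $S=n+t$ and $i\equiv t\pmod 2$. While $t>0$, the number $Y$ is divisible by $K$, so transition 1 can empty $y_{1-i}$ and transition 5 then applies. At $t=0$ we are at the target.

### A closed invariant

Suppose $\mathcal M$ does not halt on $n$. Call a configuration of $\mathcal N$ with state $(q,i)$

- *high* if $(Y,S)>_{\rm lex}(K^t,n+t)$;
- *exact* if $(Y,S)=(K^t,n+t)$ and $(q,a,b)$ is the configuration of $\mathcal M$ at time $t$.

Every transition preserves highness. Only transitions 1 and 2 apply to exact configurations, and they preserve exactness. The source is exact. The target is neither high nor exact.

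Let $A_p\subseteq\mathbb N^6$ consist of the counter vectors that are high or exact at the state $p$.

**Lemma 3.2.** *Each $A_p$ is closed.*

*Proof.* Suppose $w_d=c+\sum d_ju_j\in A_p$ for all $d\in D$, and suppose $w=c+\sum u_j$ is not high. We show that $w$ is exact.

Since $w_d\le\Delta w$ coordinatewise,

$$K^{t(w_d)}\le Y(w_d)\le\Delta Y(w)<K^{t(w)+1}.$$

So $t(w_d)\le t(w)$ for all $d$.

Let $r$ be one of the counters $a,b,s$. Choose an integer $N$ larger than $S(w)$ and all $S(w_d)$. Apply (L) with

$$\alpha_j=t(u_j),\qquad\beta_j=N^2Y(u_j)+NS(u_j)+r(u_j).$$

The first alternative of (L) has just been excluded. So some $d$ satisfies $t(w_d)=t(w)=:t$ and

$$(Y,S,r)(w_d)\le_{\rm lex}(Y,S,r)(w).$$

On the other hand,

$$(Y,S)(w)\le_{\rm lex}(K^t,n+t)\le_{\rm lex}(Y,S)(w_d).$$

These three pairs are therefore equal, $w_d$ is exact, and $r(w_d)\le r(w)$.

Hence $p$ carries the state of $\mathcal M$ at time $t$. Moreover, each of $a(w),b(w),s(w)$ is at least its exact value at time $t$. Both triples have sum $n+t$, so they coincide. ∎

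### The presentation

Use as generators the states of $\mathcal N$, together with letters $x_j,z_j$ for each counter $j$. Each transition has the following form: at state $p$, test that the counters in a set $Z$ are zero, subtract a vector $l$, add a vector $r$, and go to $p'$. For each transition put

$$p'x^r\le px^l\vee\bigvee_{j\in Z}z_jx^l$$

into $\mathcal E$. Add $z_jx_i\le z_j$ for $i\ne j$, and commutation relations between all generators. The set $\mathcal E$ does not depend on $n$.

Represent a configuration $(p,w)$ by the monomial $px^w$. Let $s_n$ be the target. Let $t_n$ be the join of the source and all the $z_j$.

In any residuated lattice, $\mathcal E$ implies $z_jx^w\le t_n$ whenever $w_j=0$. By induction on runs, it implies $px^w\le t_n$ for every reachable $(p,w)$. So $\mathcal E$ implies $s_n\le t_n$ if $\mathcal M$ halts on $n$.

Suppose $\mathcal M$ does not halt on $n$. Regard the $z_j$ as further states, with the closed sets $A_{z_j}=\{w:w_j=0\}$. By Lemmas 3.2 and 2.2, the set $A=\bigcup_p\{p\}\times A_p$ is closed. Interpret each generator $g$ as $[g]$ in $\mathbf R(\{A\})\in\mathcal V_\Gamma$.

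By (1), the inequality for a transition says precisely that this transition maps $A_p$ into $A_{p'}$. So it holds, and the other relations hold as well. Taking $v=0$ in (1) shows that $s_n\not\le t_n$. This proves Proposition 3.1. ∎

## 4. Closed sets for tame Γ

A subset of $\mathbb N^k$ is *semilinear* if it is definable in Presburger arithmetic.

**Theorem 4.1.** *If $\Gamma$ is tame, then every closed subset of $\mathbb N^k$ is semilinear. If $\Gamma$ also contains a non-affine equation, then every closed subset of $\mathbb N^k$ has only finitely many shifts.*

The proof has two main steps. We first find arbitrarily large grids in a closed set, all in one coset of a subgroup of $\mathbb Z^k$. We then show that the set contains every sufficiently large point of that coset.

### 4.1 Three closure rules

Take a spinal instance and add the joinand $1$ if it is absent. Let $i$ be the last index with $f(i)\ne v_r(i)$. Substitute $1$ for $x_1,\dots,x_{i-1}$ and renumber the variables. With $\mathbf e_j$ denoting unit vectors, the result has one of two forms:

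$$x^n\le1\vee x^m\qquad(n,m\ge1,\ n\ne m),\tag{I}$$

$$x^{v_r+\tau\mathbf e_1}\le1\vee x^{v_1}\vee\dots\vee x^{v_r}\qquad(\text{spinal},\ r\ge2,\ \tau\in\mathbb Z\setminus\{0\}).\tag{II}$$

Say that $X\subseteq\mathbb Z^k$ *obeys* $x^f\le\bigvee_v x^v$ if the following holds for all $c\in\mathbb Z^k$ and $u_i\in\mathbb N^k$: whenever all the points $c+\sum v(i)u_i$ lie in $X$, so does $c+\sum f(i)u_i$. A closed set $A\subseteq\mathbb N^k$ obeys the resulting inequality (I) or (II), because the joinand $1$ forces $c\in A\subseteq\mathbb N^k$.

Next take $[D]\in\Gamma$ and $\alpha,\beta$ for which (L) fails. Put $a=\alpha\cdot\mathbf 1+1$ and $b=\beta\cdot\mathbf 1$. Choose $W$ larger than $b$ and all $\beta\cdot d$. Applying closedness with base point $c+u$ and $u_i=\alpha_iu+\beta_ih$ gives the third rule.

**(E)** *Let $c\in\mathbb Z^k$ and $u,h\in\mathbb N^k$. Suppose that*

- *$c+iu+jh\in A$ for $0\le i<a$ and $0\le j\le W$, and*
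- *$c+au+jh\in A$ for $b<j\le W$.*

*Then $c+au+bh\in A$.*

Here too $c$ is among the premises, so $c\ge0$. All three rules are preserved when $A$ is translated in $\mathbb Z^k$.

### 4.2 Reduction to two propositions

Order $\mathbb Z^k$ coordinatewise. "All large $y$" means all $y$ above some fixed vector. A set is *cofinal* if it has an element above every vector. If a cofinal set is partitioned into finitely many parts, then one part is cofinal.

For finite $F$, put $X_F=\{z:z+F\subseteq X\}$. This is an intersection of translates of $X$, so it obeys every inequality that $X$ obeys. Put

$$\operatorname{Box}(e_1,\dots,e_s;R)=\Big\{\sum_i j_ie_i: j_i\in\{0,\dots,R\}\Big\}.$$

Let $C$ be a coset of a subgroup $\Lambda\le\mathbb Z^k$. We say that $X$ is *thick in $C$* if $X_F\cap C$ is cofinal for every finite $F\subseteq\Lambda$. It suffices to check this for the boxes on one finite generating set of $\Lambda$, since every finite subset of $\Lambda$ lies in a $\Lambda$-translate of such a box.

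In the next two propositions, $k\ge1$, and $A\subseteq\mathbb Z^k$ satisfies (E) and obeys (I) or (II).

**Proposition 4.2.** *If $B\subseteq A$ is cofinal, then $A$ is thick in some coset $C$ for which $B\cap C$ is cofinal.*

**Proposition 4.3.** *If $A$ is thick in $C$, then $A$ contains all large points of $C$.*

*Proof of Theorem 4.1 from the propositions.* A *piece* is a subset of $\mathbb N^k$ obtained as follows. Fix the coordinates outside a set $I$, and require the $I$-part to lie in a given coset in $\mathbb Z^I$ and above a given vector. Pieces are semilinear, singletons are pieces, and there are countably many pieces.

Let $A\subseteq\mathbb N^k$ be closed. Enumerate the pieces contained in $A$ as $P_1,P_2,\dots$, and suppose that no finitely many of them cover $A$. Choose $b_j\in A\setminus(P_1\cup\dots\cup P_j)$. Then each $P_i$ contains $b_j$ for only finitely many $j$.

Pass to a subsequence on which the coordinates in some set $I$ tend to infinity and the others are constant. Since singletons are pieces, $I\neq\emptyset$. The corresponding section $A'\subseteq\mathbb N^I$ of $A$ is closed, and the $I$-parts of the subsequence form a cofinal set $B\subseteq A'$. By the two propositions, there is a coset $C$ such that $B\cap C$ is cofinal and $A'$ contains all large points of $C$. This gives a piece inside $A$ containing infinitely many $b_j$, a contradiction. So $A$ is a finite union of pieces.

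Now let $[D]\in\Gamma$ be non-affine. There are $\xi\in\mathbb Z^\ell$ and $N>0$ with $\xi\cdot d=\xi\cdot\mathbf 1-N$ for all $d\in D$. We claim that the coset $C$ above can be replaced by $C+N\mathbb Z^I$.

Let $v\in\mathbb Z^I$. Since $C$ is cofinal, its subgroup contains a vector $p$ such that every $u_i=p+\xi_iv$ is nonnegative. For large $y\in C+Nv$, the vector $c=y-\sum u_i$ is nonnegative. The premises

$$c+\sum_i d_iu_i=y-Nv+\Big(\sum_i d_i-\ell\Big)p$$

are then large points of $C$, so $y\in A'$. Thus, for each $v$, the set $A'$ contains all large points of $C+Nv$. It follows that $A'$ is thick in $C+N\mathbb Z^I$, and Proposition 4.3 proves the claim.

Repeat the covering argument using only pieces whose cosets are invariant under $N\mathbb Z^I$. It shows that, for some $T$, membership of $w$ in $A$ depends only on the numbers $\min(w_i,T)$ and $w_i\bmod N$. Such a set has finitely many shifts. ∎

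In proving Proposition 4.3 we translate so that $C=\Lambda$, and we use the following notation. Since $\Lambda$ is cofinal, the monoid $\Lambda_+=\Lambda\cap\mathbb N^k$ generates $\Lambda$ as a group. By Dickson's lemma, $\Lambda_+$ has finitely many minimal nonzero elements $h_1,\dots,h_s$. They generate it as a monoid. Put $G_R=\operatorname{Box}(h_1,\dots,h_s;R)$. Division with remainder gives

$$\Lambda_+=G_{R-1}+R\Lambda_+\qquad(R\ge1).\tag{2}$$

### 4.3 Both propositions in case (II)

Put $\delta=\prod_jv_j(j)$ and $\sigma=\tau\delta^2/v_1(1)$. Then $\sigma$ is a nonzero multiple of $\delta$.

**Lemma 4.4.** *Let $H$ be a coset of $\delta\mathbb Z^k$, and let $e\in\mathbb N^k$. Suppose $A\cap H$ is cofinal and contains points $a_0$ and $a_1=a_0+\delta^2e$. Then $y+\sigma e\in A\cap H$ for all large $y\in A\cap H$.*

*Proof.* For $a_2,\dots,a_r\in H$, consider the triangular system

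$$a_j=a_0+\sum_{i\le j}v_j(i)u_i\qquad(1\le j\le r).$$

Its determinant is $\delta$, so its solution is integral. We have $u_1=\delta^2e/v_1(1)\ge0$. Each later $u_j$ depends only on $a_0,\dots,a_j$, and is nonnegative once $a_j$ is large relative to its predecessors.

Choose $a_2,\dots,a_{r-1}\in A\cap H$ successively in this way, and take $a_r=y$. Rule (II) gives $y+\tau u_1=y+\sigma e\in A$. ∎

*Proof of Proposition 4.2.* Shrink $B$, keeping it cofinal, so that it lies in one coset of $\delta^2\mathbb Z^k$ and has a least element $b_0$. Choose finitely many $b_i\in B$ such that the vectors $e_i=(b_i-b_0)/\delta^2$ span the same rational space as $B-b_0$.

Let $\Lambda$ be generated by the $\sigma e_i$. It has finite index in the group of integer points of that space. So some coset $C$ of $\Lambda$ has $B\cap C$ cofinal.

Fix $R$. Finitely many applications of Lemma 4.4 show that $y+\operatorname{Box}((\sigma e_i)_i;R)\subseteq A$ for all large $y\in B$. Hence $A$ is thick in $C$. ∎

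*Proof of Proposition 4.3.* By thickness, Lemma 4.4 applies to each $e=h_i$ and to each of the finitely many cosets $H$ that meet $\Lambda$. So there is a vector $T$ such that $y\in A\cap\Lambda$ and $y\ge T$ imply $y+\sigma h_i\in A$ for every $i$. By thickness again, $A\cap C'$ is cofinal for each of the finitely many cosets $C'$ of $\sigma\Lambda$ in $\Lambda$.

If $\sigma>0$, choose $z\in A\cap C'$ with $z\ge T$. Then $A$ contains $z+\sigma\Lambda_+$, which is the set of points of $C'$ above $z$.

If $\sigma<0$, let $y\in C'$ with $y\ge T$. Choose $z\in A\cap C'$ above $y$, and descend from $z$ to $y$ by steps $\sigma h_i$. ∎

### 4.4 Proposition 4.2 in case (I)

Put $\lambda=n/m>0$ and $\mu=1-\lambda\ne0$. A set $X$ obeys (I) exactly when

$$x,y\in X,\quad y-x\in m\mathbb N^k\quad\Longrightarrow\quad\mu x+\lambda y\in X.\tag{3}$$

**Lemma 4.5.** *Let $X$ obey (I). Let $B\subseteq X$ be cofinal and contained in a coset of $\Lambda_0\le\mathbb Z^k$. Let $R\ge1$ and $T\in\mathbb N^k$. Then there are $e_1,\dots,e_s\in\Lambda_0$, with $s\ge1$ and all $e_i\ge T$, and a coset $C$ of the group they generate, such that both $B\cap C$ and $X_{\operatorname{Box}(e_1,\dots,e_s;R)}\cap C$ are cofinal.*

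*Proof.* Choose $\nu$ with $2^\nu\ge(k+2)R$, and put

$$J=2\nu+1,\qquad\kappa=\mu(\lambda\mu)^\nu,\qquad N=|\kappa|m^J.$$

Then $N$ is a positive integer. Shrink $B$ to a cofinal subset of one coset of $m^J\Lambda_0$.

*Choice of generators.* Choose $b_0,\dots,b_r\in B$, with $r\le k$, having the same affine hull as $B$. The set $B$ meets only finitely many cosets of the group generated by their differences. Choose $b_{r+1}\in B$ in one of these cosets that has cofinal intersection with $B$.

Let $L\subseteq m^J\Lambda_0$ be generated by the differences of $b_0,\dots,b_{r+1}$. Then $B\cap(b_0+L)$ is cofinal. Since $NL$ has finite index in $L$, some coset of $NL$ inside $b_0+L$ has cofinal intersection with $B$. Choose $b^*$ in this intersection so large that $|\kappa|(b^*-b_i)\ge T$ for all $i$.

Translate so that $b^*=0$. Then $B\cap NL$ is cofinal, and $E=\{0,b_0,\dots,b_{r+1}\}$ is a subset of $X\cap L$ that generates $L$.

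*Building the box.* For $0\le j\le J$, let $\mathcal F_j$ be the family of finite sets $F\subseteq m^{-j}L$ for which $X_F\cap m^{-j}NL$ is cofinal. Every $\mathcal F_j$ contains $\{0\}$. We claim that, for $j<J$ and finite $F\subseteq m^{-j}L$,

$$X_F\cap m^{-j}NL\ne\emptyset,\quad G\in\mathcal F_j\quad\Longrightarrow\quad\mu F+\lambda G\in\mathcal F_{j+1}.\tag{4}$$

Fix $z\in X_F\cap m^{-j}NL$. Take $z'\in X_G\cap m^{-j}NL$ so large that every point of $z'+G$ is above every point of $z+F$. All these points lie in $m^{-j}L\subseteq m\mathbb Z^k$. By (3),

$$\mu z+\lambda z'\in X_{\mu F+\lambda G}\cap m^{-j-1}NL.$$

Since $\lambda>0$, these points form a cofinal set as $z'$ varies. This proves (4).

Taking $F=E$ and $G=\{0\}$ gives $\mu E\in\mathcal F_1$. If $F\in\mathcal F_j$ and $j\le J-2$, then (4) gives $\lambda F,\mu F\in\mathcal F_{j+1}$, and then $\lambda\mu(F+F)\in\mathcal F_{j+2}$. After $\nu$ such steps we have

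$$\kappa(\underbrace{E+\dots+E}_{2^\nu\text{ summands}})\in\mathcal F_J.$$

Take as the $e_i$ the $r+2\le k+2$ vectors $-|\kappa|b_i$. They generate $\kappa L=m^{-J}NL\subseteq\Lambda_0$. The displayed set contains their box of side $R$, or its negative. The negative is a translate of the box by an element of $\kappa L$. Finally, $NL\subseteq\kappa L$. So $C=\kappa L$ has the required properties. ∎

The group obtained in Lemma 4.5 depends on $R$. Rule (E) lets us enlarge the box while keeping the group fixed.

*Proof of Proposition 4.2.* Apply Lemma 4.5 to $A$ and $B$, with $\Lambda_0=\mathbb Z^k$, $T=0$ and $R=a(b+1)+W$. We obtain vectors $e_i\ge0$, the group $\Lambda$ they generate, and a coset $C$ with $B\cap C$ cofinal.

Consider boxes $F=\{\sum j_ie_i:0\le j_i\le R_i\}$, with all $R_i\ge R$, for which $A_F\cap C$ is cofinal. One such box exists. It suffices to show that any chosen side can be lengthened by one. So let $h$ be one of the $e_i$. We show that $A_{F\cup(F-h)}\cap C$ is cofinal.

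Apply Lemma 4.5 to $A_F$ and its cofinal subset $A_F\cap C$, with group $\Lambda$, side $a$, and lower bound $(b+1)h$. This gives a vector $w\in\Lambda$ with $w\ge(b+1)h$, and cofinally many $z\in C$ such that

$$z+iw+F\subseteq A\qquad(0\le i\le a).$$

Let $f\in F$ have $h$-coefficient zero. Put

$$y=z+aw+f-h,\qquad u=w-(b+1)h\ge0,\qquad c=y-au-bh.$$

Then

$$c+iu+jh=z+iw+f+\big((a-i-1)(b+1)+j\big)h.$$

For every premise of (E), the last coefficient lies between $0$ and $R$. So all premises are in $A$, and therefore $y\in A$. Hence $z+aw\in A_{F\cup(F-h)}\cap C$, as required. ∎

### 4.5 Proposition 4.3 in case (I)

**The case $n>m$.** Choose $z\in\Lambda$ with $z+G_{n-1}\subseteq A$. Let $h$ be one of the $h_i$, and let $f\in G_{n-1}$ have $h$-coefficient zero. Both $z+f$ and $z+f+mh$ lie in $A$, so $z+f+nh\in A$. Thus $z+h+G_{n-1}\subseteq A$. By induction, $z+\Lambda_+\subseteq A$, as required.

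**The case $n<m$.** Now $0<\lambda,\mu<1$. Fix a norm on $\mathbb R^k$, and let $\omega$ be the largest norm of an element of $G_{m-1}$. Choose $\rho$ such that every point of the real span of $\Lambda$ is within $\rho$ of $\Lambda$. Call $p\in\Lambda$ *$r$-deep* if $A$ contains all points of $\Lambda$ within distance $r$ of $p$.

**Lemma 4.6.** *If $p\le q$ are $(\rho+2\omega)$-deep, then $A$ contains every point of $\Lambda$ within $\rho$ of the real segment from $p$ to $q$.*

*Proof.* Let $F$ be the set of points of $\Lambda$ of norm at most $\rho+\omega$. The set $X=A_F$ obeys (I), and it contains $p+G_{m-1}$ and $q-G_{m-1}$. Let

$$Z=\{y\in X\cap\Lambda:p\le y\le q\}.$$

This set is finite and nonempty. It suffices to show that every point of the segment is within $\omega$ of $Z$.

Let $y\in Z$. By (2), write $y-p=g+mu$ and $q-y=g'+mu'$, with $g,g'\in G_{m-1}$ and $u,u'\in\Lambda_+$. By (3), both

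$$\mu(p+g)+\lambda y=p+g+nu\qquad\text{and}\qquad\mu y+\lambda(q-g')=y+nu'\tag{5}$$

belong to $Z$.

Choose a point $x$ of the segment at maximal distance $\zeta$ from $Z$. For some $x'$ on the segment, either $x=\mu p+\lambda x'$ or $x=\mu x'+\lambda q$. Apply (5) to a point $y\in Z$ nearest to $x'$. We get $\zeta\le\mu\omega+\lambda\zeta$ or $\zeta\le\mu\zeta+\lambda\omega$. In both cases $\zeta\le\omega$. ∎

Choose $R\ge W$ so large that $F=G_R$ contains all points of $\Lambda$ within $\rho+2\omega$ of some $f_0\in F$.

**Claim.** *For all large $z\in A_F\cap\Lambda$ and each $h\in\{h_1,\dots,h_s\}$, we have $z-h\in A_F$.*

The claim finishes the proof. Given a large $y\in\Lambda$, thickness provides $z\in A_F\cap\Lambda$ above $y$. Descending from $z$ to $y$ by the steps $-h_i$ gives $y\in A_F\subseteq A$.

*Proof of the claim.* Consider the vectors

$$\varepsilon=(1-\theta)g+\theta\big(f-f_0-(b+1)h\big)+jh,\tag{6}$$

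where $\theta\in\{0,\frac1a,\dots,\frac{a-1}a\}$, $g\in G_{a-1}$, $f\in F$, $h\in\{h_1,\dots,h_s\}$ and $0\le j\le W$. There are finitely many choices, so some $\eta$ bounds all the numbers $\|\varepsilon\|/(1-\theta)$. By thickness, we can fix an $(\eta+2\rho+2\omega)$-deep point $o$.

Let $z\in A_F\cap\Lambda$ be large. Then $q=z+f_0$ is $(\rho+2\omega)$-deep. Let $f\in F$ have $h$-coefficient zero. We must show that $y=z+f-h$ lies in $A$.

Since $z$ is large, (2) gives $y-bh-o=g+au$ with $g\in G_{a-1}$ and $u\in\Lambda_+$. Put $c=o+g$, so that $y=c+au+bh$. We check the premises of (E).

For $b<j\le W$, we have $c+au+jh=y+(j-b)h\in z+F\subseteq A$.

For $i<a$ and $0\le j\le W$, put $\theta=i/a$. With $\varepsilon$ as in (6),

$$c+iu+jh=(1-\theta)\Big(o+\frac{\varepsilon}{1-\theta}\Big)+\theta q.$$

Choose $p\in\Lambda$ within $\rho$ of $o+\varepsilon/(1-\theta)$. Then $\|p-o\|\le\eta+\rho$, so $p$ is $(\rho+2\omega)$-deep. Also $p\le q$, since $z$ is large. The point $c+iu+jh\in\Lambda$ is within $\rho$ of the segment from $p$ to $q$, so it lies in $A$ by Lemma 4.6.

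Rule (E) now gives $y\in A$. ∎

This completes the proof of Theorem 4.1.

## 5. Proofs of Theorems A and B

Let $\mathbf R\in\mathcal V_\Gamma$ and $S=\{b_1,\dots,b_k\}\subseteq R$. Define $\pi:\mathbb N^k\to R$ by $\pi(w)=\prod b_i^{w_i}$. For $c\in R$, put $\widehat c=\{w:\pi(w)\le c\}$. By Lemma 2.1, the family $\mathcal A=\{\widehat b:b\in S\}$ consists of closed sets.

**Lemma 5.1** (cf. [BvA]). *The map $b\mapsto\widehat b$ embeds the partial algebra $S$ in $\mathbf R(\mathcal A)$.*

*Proof.* Each $b\in S$ is a value of $\pi$, so it is the largest element of $\pi(\widehat b)$. This gives injectivity and preservation of $\to$. Meets are clearly preserved.

Every shift of a member of $\mathcal A$ has the form $\widehat c$, because $\widehat b-v=\widehat{\pi(v)\to b}$. Hence $\gamma X=\widehat b$ whenever $b\in S$ is the supremum of $\pi(X)$. Applying this to $\widehat{b_i}\cup\widehat{b_j}$, to $\widehat{b_i}+\widehat{b_j}$, and to $\{0\}$ gives preservation of $\vee$, $\cdot$ and $1$. ∎

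### Proof of Theorem A

The implications $2\Rightarrow3\Rightarrow4$ are immediate. Proposition 3.1 gives $4\Rightarrow1$ and the final assertion.

Let $\Gamma$ be tame. The valid universal sentences of $\mathcal V_\Gamma$ are recursively enumerable, since the variety is finitely axiomatized.

Suppose a universal sentence fails in some $\mathbf R\in\mathcal V_\Gamma$. Let $S$ consist of the values of its subterms under a refuting assignment. By Lemma 5.1 and Theorem 4.1, the sentence fails in some $\mathbf R(\mathcal A)$, where $\mathcal A$ is a finite family of semilinear closed subsets of some $\mathbb N^k$, under an assignment with values in $\mathcal A$.

Such countermodels can be enumerated and checked. Closedness of a semilinear set is a Presburger sentence. The operator $\gamma$ is given by

$$w\in\gamma X\iff\bigwedge_{A\in\mathcal A}\forall v\,\big(X+v\subseteq A\Rightarrow w+v\in A\big).$$

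So all operations of $\mathbf R(\mathcal A)$ act effectively on Presburger formulas, and equality of the resulting sets is decidable. Every such algebra belongs to $\mathcal V_\Gamma$ by Lemma 2.1. Thus the invalid universal sentences are also recursively enumerable, which proves $1\Rightarrow2$. ∎

### Proof of Theorem B

Suppose $\Gamma$ is tame and contains a non-affine equation. By Theorem 4.1, the algebra $\mathbf R(\mathcal A)$ in Lemma 5.1 is finite. This is the FEP.

Conversely, a finitely axiomatized variety with the FEP has a decidable universal theory. So the FEP implies tameness by Theorem A. It remains to refute the FEP when every equation of $\Gamma$ is affine.

For each $[D]\in\Gamma$, write $\mathbf 1$ as a rational affine combination of $D$. Choose a prime $p$ dividing none of the denominators. Consider the quasiequation with conclusion $x\le g$ and hypotheses

$$xx'=yy'=1,\qquad 1\le a\wedge b\wedge c\wedge d\wedge g,\qquad a\wedge b\le1,\qquad c\wedge d\le1,$$

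$$x^py'a\le a,\qquad yb\le b,\qquad xy'c\le c,\qquad xd\le d,\qquad x^pg\le g.$$

*It holds in every finite member of* CRL. In such an algebra every invertible element $u$ has finite order. Therefore $u\le1$ implies $u=1$. Also, $1\le e$ and $ue\le e$ imply $u^j\le e$ for all $j\in\mathbb Z$.

Assume the hypotheses, and suppose $x^{pj}=1$. Then $y^j=(x^py')^{-j}\le a\wedge b$, so $y^j=1$. Next $x^j=(xy')^j\le c\wedge d$, so $x^j=1$. Hence the order of $x$ is prime to $p$. It follows that $x$ is a power of $x^p$, and so $x\le g$.

*It fails in $\mathcal V_\Gamma$.* Let $O$ be the ring of rationals with denominator prime to $p$. Let $\mathcal A$ consist of all cosets of $O$-submodules of $O^2$. These are closed, since each conclusion is an $O$-affine combination of its premises.

In $\mathbf R(\mathcal A)$ take $x=\{(1,0)\}$ and $y=\{(0,1)\}$, with inverses $x',y'$, and take

$$a=O(p,-1),\quad b=O(0,1),\quad c=O(1,-1),\quad d=O(1,0),\quad g=O(p,0).$$

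The hypotheses hold, but $(1,0)\notin g$. So the FEP fails. ∎

## 6. Theoremhood: proof of Theorem C

The passage from quasiequations to equations in [GS] uses an identity $(x\wedge1)^n=(x\wedge1)^{n+1}$. No such identity follows from $x\le1\vee x^2$, which holds in the ordered group $\mathbb Z$. We use a different reduction.

Call $(Q,j_0)$ a *descent pair* for $\Gamma$ if the following hold.

- The set $Q\subseteq\mathbb N$ is closed and ultimately periodic, and $j_0\in\mathbb N\setminus Q$.
- In every algebra of $\mathcal V_\Gamma$, if $\theta^j\le g$ for all $j\in Q$ and for all sufficiently large $j$, then $\theta^{j_0}\le g$.

**Lemma 6.1.** *If $\Gamma$ is wild and has a descent pair, then the equational theory of $\mathcal V_\Gamma$ is undecidable.*

*Proof.* Take $\mathcal E$ from Proposition 3.1, over the generating set $Y$. Let $s,t$ be joins of monomials over $Y$.

The set $Q$ has finitely many shifts $U$. Introduce a fresh variable $q_U$ for each of them, and two more fresh variables $m,z$. Define

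$$e=1\wedge\bigwedge_{(l\le r)\in\mathcal E}(l\to r),\qquad g=mt\vee z\vee\bigvee_{U\ni0}q_U,$$

$$h=(m\to m)\wedge(z\to z)\wedge\big(q_Q\to(ms\vee z)\big)\wedge\bigwedge_U(q_U\to q_{U-1}).$$

We prove that

$$\mathcal V_\Gamma\models\mathcal E\Rightarrow s\le t\qquad\iff\qquad\mathcal V_\Gamma\models q_Q(eh)^{j_0}\le g.$$

*Suppose the quasiequation holds.* By the local deduction theorem for subvarieties of CRL [GJKO], there is $N\ge1$ with $\mathcal V_\Gamma\models e^Ns\le t$. For $j\in Q$,

$$q_Q(eh)^j\le q_Qh^j\le q_{Q-j}\le g.$$

For $j\ge N$,

$$q_Q(eh)^j\le(ms\vee z)h^{j-1}e^j\le(ms\vee z)e^j\le mt\vee z\le g.$$

Apply the descent property to the elements $eh$ and $q_Q\to g$.

*Suppose the quasiequation fails.* Take an algebra in $\mathcal V_\Gamma$ and an assignment satisfying $\mathcal E$ with $s\not\le t$. Let $\pi$ evaluate the monomials of $\mathbb N^Y$ there. Define closed subsets of $\mathbb N^Y\times\mathbb N$ by

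$$A_m=\{w:\pi(w)\le t\}\times\mathbb N,\qquad A_z=\{0\}\times\mathbb N,\qquad A_{q_U}=\{0\}\times U.$$

Combine them into a closed set $A$ by Lemma 2.2, with $m$, $z$ and the $q_U$ as states. In $\mathbf R(\{A\})$, interpret each variable $y$ as $[y]$. Let $\theta=[u]$, where $u$ is the unit vector of the last factor $\mathbb N$. We use (1) repeatedly.

First, $\mathcal E$ holds. Take $l\le r$ in $\mathcal E$, and suppose that adding $v$ to each monomial of $r$ gives a point of $A$. These monomials are nonempty, so the state component of $v$ is $m$. Since $l\le r$ holds under $\pi$, adding $v$ to any monomial of $l$ also gives a point of $A$. Thus $\mathcal E$ holds, and so $e=1$.

Next, the definitions give $m\theta\le m$, $z\theta\le z$ and $q_U\theta\le q_{U-1}$.

The inequality $q_Q\theta\le ms\vee z$ holds because its condition in (1) is vacuous. Indeed, $z+v\in A$ forces $v\in\mathbb Nu$. If adding this $v$ to each monomial of $ms$ gave a point of $A$, then $s\le t$ would hold under $\pi$.

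Therefore $\theta\le h=eh$. Finally, all monomials of $g$ lie in $A$, whereas $q_Q+j_0u\notin A$. Hence $q_Q\theta^{j_0}\not\le g$, and the equation fails. ∎

### Proof of Theorem C(a)

The tame case follows from Theorem A. Otherwise every equation in $\Gamma$ is lexicographic.

Property (L), with the exponent vector of the left side in place of $\mathbf 1$, passes to instances. It also survives the addition of joinands. So it holds for the inequality (I) or (II) obtained from a spinal instance as in §4.1. But it fails in each of these cases:

- (I) with $n>m$, by taking $\alpha=1$;
- (II) with $\tau>0$, by taking $\alpha=\mathbf e_1+N\mathbf e_r$ with $N$ large;
- (II) with $\tau<0$, by taking $\alpha=\mathbf e_r$ and $\beta=\mathbf e_1$.

Hence $\mathcal V_\Gamma\models x^n\le1\vee x^m$ for some $0<n<m$.

We check that $(\{0\},n^2)$ is a descent pair. Let $j\ge n^2$, put $i=\lfloor j/n\rfloor\ge n$, and take $x=\theta^i\vee\theta^{i+1}$. Then

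$$\theta^j\le x^n\le1\vee\bigvee_{l=mi}^{mi+m}\theta^l,\qquad\text{and}\qquad mi\ge ni+n>j.$$

Downward induction on $j$ gives the descent property. Lemma 6.1 now applies. ∎

### Proof of Theorem C(b)

Let $\Gamma$ consist of the linearization $[D]$, and put $q=\max P$. If $P=\{0,q\}$, then $[D]$ is prespinal and $\mathbf 1$ lies in the convex hull of $D$. So part (a) applies.

Otherwise $[D]$ is spineless, so $\Gamma$ is wild, and we need a descent pair. It suffices to find a prime $N>q$ and disjoint sets $\bar Q,U\subseteq\mathbb Z/N$, with $U\neq\emptyset$, such that:

(i) if $c+pu\in\bar Q$ for all $p\in P$, then $u=0$;

(ii) for each $t\in U$ there is $u\ne0$ such that $t+(q-n)u\in U$ and $t+(p-n)u\in\bar Q$ for all $p\in P\setminus\{q\}$.

To see this, let $Q\subseteq\mathbb N$ be the preimage of $\bar Q$. The premises of $[D]$ include $c+pu_i$ for all $p\in P$ and all $i$. If they lie in $Q$, then (i) gives $u_i\equiv0\pmod N$ for all $i$, so the conclusion lies in $Q$. Thus $Q$ is closed.

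For $j\ge nN$ with residue in $U$, choose $1\le u<N$ as in (ii). Then

$$\theta^j=\theta^{j-nu}(\theta^u)^n\le\bigvee_{p\in P}\theta^{j+(p-n)u}.$$

Each exponent on the right either lies in $Q$, or exceeds $j$ and has residue in $U$. By downward induction, $(Q,j_0)$ is a descent pair for any $j_0\ge nN$ with residue in $U$.

It remains to construct $\bar Q$ and $U$.

*The case $P=\{p,q\}$.* Take any prime $N>q$, with $\bar Q=\{0\}$ and $U$ its complement. Condition (i) is clear. For (ii), take $u=t/(n-p)$.

*The case $|P|\ge3$.* In $\mathbb Z^4$, with indices modulo $4$, put

$$t_i=(q-n)\mathbf e_i,\qquad w_{i,p}=t_i+(p-n)(\mathbf e_{i+1}-\mathbf e_i)\quad(p\in P\setminus\{q\}).$$

Let $\Omega$ be the set of all $w_{i,p}$. The support of $w_{i,p}$ is exactly $\{i,i+1\}$, which is an edge of a $4$-cycle.

Three distinct collinear points satisfy a linear relation with three nonzero coefficients. So no coordinate belongs to exactly one of their supports. For points of $\Omega$, this forces the three edges to coincide. Each edge carries only $|P|-1$ points of $\Omega$, so no line contains $|P|$ of them.

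Consider the differences of points of $\Omega\cup\{t_0,\dots,t_3\}$, together with the vectors

$$(p_2-p_3)w+(p_3-p_1)w'+(p_1-p_2)w''\qquad(p_1,p_2,p_3\in P;\ \ w,w',w''\in\Omega).$$

Choose a prime $N>q$ and a homomorphism $\varphi:\mathbb Z^4\to\mathbb Z/N$ that kills no nonzero vector in this finite list. This is possible because a fixed number of hyperplanes cannot cover $(\mathbb Z/N)^4$ when $N$ is large.

Put $\bar Q=\varphi(\Omega)$ and $U=\{\varphi(t_i):i\in\mathbb Z/4\}$. These sets are disjoint. Condition (ii) holds at $\varphi(t_i)$ with $u=\varphi(\mathbf e_{i+1}-\mathbf e_i)$.

If (i) failed, then the points $c+pu$ would lift to $|P|$ distinct points of $\Omega$. By the choice of $\varphi$, every three of these would be collinear. So all of them would lie on one line, which is impossible. ∎
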